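\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\eps{\varepsilon}
\newcommand\one{\mathbf{1}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\divisor}{div}
\newcommand{\okval}{\Delta^{\mathrm{val}}}
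\newcommand{\oklim}{\Delta^{\lim}}
\newcommand{\ks}{\kappa_\sigma}
\newcommand{\kr}{\kappa_{\mathrm{res}}}

\begin{document}

\title[Okounkov bodies and adjoint linear systems]{Okounkov bodies of pseudoeffective divisors and adjoint linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi, Hyun, Park and Won computed the dimensions and volumes of the valuative and limiting Okounkov bodies of a pseudoeffective $\R$-divisor, and showed that the limiting bodies determine its numerical class. We give short proofs of these theorems. The main point is that rounding down any point of a limiting Okounkov body gives the valuation vector of a member of an adjoint linear system. This follows from Kawamata--Viehweg vanishing on a single log resolution, and it reduces the dimension and volume formulas for the limiting body to counting lattice points.
\end{abstract}

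\maketitle

\section{Introduction}

By the work of Lazarsfeld--Musta\c{t}\u{a} (\cite{LM}) and Kaveh--Khovanskii (\cite{KK}), the volume of a big divisor on an $n$-dimensional projective variety is $n!$ times the Euclidean volume of its Okounkov body. Choi--Hyun--Park--Won (\cite{CHPW}) found the counterpart of this formula for divisors that are not big. They attach two convex sets to such a divisor and identify the dimension and the volume of each, for suitable flags. The purpose of this paper is to prove their three main theorems by a shorter route.

\smallskip

We begin with the definitions. Let $X$ be a smooth complex projective variety of dimension $n\geq1$. An \emph{admissible flag} is a chain
$$
Y_\bullet:~X=Y_0\supseteq Y_1\supseteq\cdots\supseteq Y_n=\{x\}
$$
of irreducible subvarieties, with $Y_i$ of codimension $i$ and smooth at $x$. Choose regular parameters $z_1,\dots,z_n\in\mathcal O_{X,x}$ such that $z_1,\dots,z_i$ define $Y_i$ near $x$. For $0\neq f\in\mathcal O_{X,x}$, let $\nu(f)\in\Z^n_{\geq0}$ be the lexicographically smallest exponent in the Taylor series of $f$. This is the vector of successive vanishing orders of $f$ along the flag. It extends to a valuation of $\C(X)$ and, through local equations at $x$, to a linear map $\nu$ from $\R$-divisors to $\R^n$. We write $|D|_\R$ for the set of effective $\R$-divisors that are $\R$-linearly equivalent to $D$. Since $\nu$ is linear, $\nu(|D|_\R)$ is convex.

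\begin{definition}[{\cite[Definition 1.1]{CHPW}}]
The \emph{valuative Okounkov body} $\okval_{Y_\bullet}(D)$ of an $\R$-divisor $D$ is the closure of $\nu(|D|_\R)$ in $\R^n_{\geq 0}$. If $D$ is pseudoeffective, its \emph{limiting Okounkov body} is
$$
\oklim_{Y_\bullet}(D):=\bigcap_{\eps>0}\okval_{Y_\bullet}(D+\eps A),\qquad A\text{ ample}.
$$
\end{definition}

For a $\Z$-divisor $L$ and an irreducible subvariety $V$ of dimension $v$, let $h^0(X|V,L)$ be the rank of the restriction map $H^0(X,L)\to H^0(V,\mathcal O_V(L))$. The \emph{restricted volume} and the \emph{augmented restricted volume} are
$$
\vol_{X|V}(D):=\limsup_{m\to\infty}\frac{h^0(X|V,\fl{mD})}{m^v/v!},\qquad
\vol^+_{X|V}(D):=\lim_{\eps\to0+}\vol_{X|V}(D+\eps A).
$$
The \emph{Iitaka dimension} $\kappa(D)$ is the largest integer $k$ with $\limsup h^0(X,\fl{mD})/m^k>0$, or $-\infty$ if there is none. The \emph{numerical Iitaka dimension} $\ks(D)$ is defined in the same way from $h^0(X,\fl{mD}+A_0)$, where $A_0$ is a sufficiently ample $\Z$-divisor. This is Nakayama's notation (\cite{N}); the same number is written $\kappa_\nu(D)$ in \cite{CHPW}. We put
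$$
\Lambda_v:=\{0\}^{n-v}\times\R^v\subseteq\R^n
$$
and identify it with $\R^v$. The volume of the point $\R^0$ is $1$.

\smallskip

Suppose that $\kappa(D)\geq0$. An irreducible subvariety $U$ of dimension $\kappa(D)$ is a \emph{Nakayama subvariety} of $D$ if, for every $m\geq 0$, no nonzero section of $\fl{mD}$ vanishes on $U$.

\begin{theoremalpha}[=Theorem \ref{thm-val}]\label{A}
Let $D$ be an $\R$-divisor with $\kappa:=\kappa(D)\geq0$. If $U=Y_{n-\kappa}$ is a Nakayama subvariety of $D$ and $x$ is a general point of $U$, then
$$
\okval_{Y_\bullet}(D)\subseteq\Lambda_\kappa,\quad \dim\okval_{Y_\bullet}(D)=\kappa,\quad
\vol_{\R^\kappa}(\okval_{Y_\bullet}(D))=\frac1{\kappa!}\vol_{X|U}(D).
$$
\end{theoremalpha}

A \emph{positive volume subvariety} of a pseudoeffective $\R$-divisor $D$ is an irreducible subvariety $V$ with $\dim V=\ks(D)$ and $\vol^+_{X|V}(D)>0$. In \cite{CHPW} it is also assumed that $V$ is not contained in the restricted base locus of $D$; we do not use this.

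\begin{theoremalpha}[=Corollary \ref{cor-lim}]\label{B}
Let $D$ be a pseudoeffective $\R$-divisor and $v:=\ks(D)$. If $V=Y_{n-v}$ is a positive volume subvariety of $D$, then
$$
\oklim_{Y_\bullet}(D)\subseteq\Lambda_v,\quad \dim\oklim_{Y_\bullet}(D)=v,\quad
\vol_{\R^v}(\oklim_{Y_\bullet}(D))=\frac1{v!}\vol^+_{X|V}(D).
$$
\end{theoremalpha}

\begin{theoremalpha}[=Theorem \ref{thm-num}]\label{C}
Two pseudoeffective $\R$-divisors are numerically equivalent if and only if their limiting Okounkov bodies agree for every admissible flag.
\end{theoremalpha}

The central result is Theorem \ref{B}. Its proof in \cite{CHPW} has three ingredients. The first is the volume formula for restricted linear series in \cite{LM}. The second is the slicing theorem of Choi--Park--Won (\cite{CPW}), which is proved with the continuity of restricted volumes, moving Seshadri constants, and approximations of divisorial Zariski decompositions on blow-ups. The third is the bound $\dim\oklim_{Y_\bullet}(D)\leq\ks(D)$, derived from Lehmann's comparison of numerical dimensions (\cite{Leh}). Lesieutre (\cite{Les}) later disproved part of that comparison. The bound is still true, as one sees by passing through the numerical dimension defined by positive intersection products (see \cite[Lemma 4.8]{Bo} and \cite[Theorem 1.1 and Proposition 3.1]{CP}).

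We replace all three ingredients by one statement. Vectors are rounded down coordinatewise.

\begin{theoremalpha}[=Theorem \ref{thm-round}]\label{D}
There is a very ample divisor $H$, depending only on $X$ and $Y_\bullet$, with the following property. If $D$ is a pseudoeffective $\R$-divisor and $L$ is a $\Z$-divisor with $L-D$ ample, then
$$
\fl{a}\in\nu\big(|K_X+L+(n+1)H|\big)\quad\text{for every }a\in\oklim_{Y_\bullet}(D).
$$
\end{theoremalpha}

Apply this to $mD$. The twist does not grow with $m$, which gives the dimension bound. Rounding down preserves $\Lambda_v$, so points of $\Lambda_v$ yield sections that do not vanish on $V$, which gives the volume formula. Thus the only substantial results behind Theorem \ref{B} are resolution of singularities and Kawamata--Viehweg vanishing.

The proof of Theorem \ref{D} uses the familiar method of Kawamata and Shokurov for lifting sections from strata of a normal crossing divisor. Its form is modelled on the uniform global generation of multiplier ideals (\cite[Section 9.4]{La}) and on Nakayama's nonvanishing theorem (\cite[Chapter V]{N}). K\"uronya--Lozovanu (\cite{KL}) related the presence of the origin in an Okounkov body to base loci, which corresponds to the case $a=0$. Khovanskii's theorem on semigroups (\cite{Kh}, \cite{KK}) also realizes lattice points by sections, but only in large degree and away from the boundary of the body.

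For Theorems \ref{A} and \ref{C} the underlying ideas are known, and our contribution is to shorten the arguments. Theorem \ref{A} rests on Khovanskii's counting argument, as do the related results in \cite{LM}, \cite{KK}, \cite{Bo} and \cite{DP}. We carry it out directly for $\R$-divisors, with no approximation of $D$ by $\Q$-divisors. Theorem \ref{C} follows the strategy of Jow (\cite{J}), as in \cite{CHPW}, and we include a direct proof of his formula for restricted volumes along curves. No result of \cite{CHPW}, \cite{CPW}, \cite{Leh} or \cite{J} is used.

\medskip

Section \ref{sec-prelim} contains elementary facts on valuations and lattice points, and the vanishing theorem. In Section \ref{sec-main} we prove Theorem \ref{D} in Subsection \ref{sub-round}, Theorem \ref{A} in Subsection \ref{sub-val}, and Theorems \ref{B} and \ref{C} in Subsection \ref{sub-lim}. The last two subsections are independent of each other. Section \ref{sec-ex} gives two examples.

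\section{Preliminaries}\label{sec-prelim}

From now on a \emph{divisor} is an $\R$-divisor, and $\{D\}:=D-\fl D$. When the flag is understood, we write $\Delta(D)$ for $\okval_{Y_\bullet}(D)$ and $\oklim(D)$ for $\oklim_{Y_\bullet}(D)$. The standard basis of $\Z^n$ is $e_1,\dots,e_n$, and $\one:=\sum e_i$.

\subsection{Flag valuation}\hfill

Let $V=Y_{n-v}$. By the definition of $\nu$, an effective divisor $G$ satisfies $\nu(G)\in\Lambda_v$ if and only if $V\not\subseteq\Supp G$. Gaussian elimination on Taylor series shows that $\nu$ takes exactly $d$ values on the nonzero elements of a $d$-dimensional space of sections. Applying this to all sections of a $\Z$-divisor $L$, and to those vanishing on $V$, we get
\begin{equation}\label{eq-count}
h^0(X,L)=\#\nu(|L|),\qquad h^0(X|V,L)=\#\big(\nu(|L|)\cap\Lambda_v\big).
\end{equation}
An ample divisor is $\R$-linearly equivalent to an effective divisor that avoids $x$. Hence
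\begin{equation}\label{eq-mono}
\Delta(D)\subseteq\Delta(D')\quad\text{whenever $D'-D$ is ample}.
\end{equation}
It follows that $\oklim(D)$ is the intersection of all $\Delta(D')$ with $D'-D$ ample. In particular, $\oklim(D)$ contains $\Delta(D)$ and depends only on the numerical class of $D$. Both bodies scale by $c$ when $D$ is multiplied by $c>0$.

For $m\geq1$, put
$$
R_m(D):=\{f\in\C(X)^*\mid mD+\divisor f\geq0\}=H^0(X,\fl{mD})\setminus\{0\}.
$$
The next lemma is needed only for Theorems \ref{A} and \ref{C}.

\begin{lemma}\label{lem-dense}
If $\kappa(D)\geq0$, then the vectors $\nu(D+\frac1m\divisor f)$ with $m\geq1$ and $f\in R_m(D)$ are dense in $\Delta(D)$.
\end{lemma}

\begin{proof}
The divisors in question are the effective divisors $\Q$-linearly equivalent to $D$. Fix one of them, $D_0$. Write a given member of $|D|_\R$ as $D_c:=D_0+\sum_{i=1}^r c_i\divisor f_i$ with $c\in\R^r$. The vectors $c'$ for which $D_{c'}$ is effective outside $\Supp D_0$ form a rational polyhedral cone containing $c$, and rational points are dense in this cone. For $0<\lambda<1$, the divisor $D_{\lambda c}=(1-\lambda)D_0+\lambda D_c$ has positive coefficients along all components of $D_0$. So $D_{c'}$ is effective for every rational $c'$ in the cone close to $\lambda c$. Now let $\lambda\to1$.
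\end{proof}

\subsection{Lattice points}\hfill

For $Q\subseteq\R^v$, we write $\fl Q:=\{\fl a\mid a\in Q\}$.

\begin{lemma}\label{lem-lattice}
If $Q\subseteq\R^v$ is compact, then
$$
\#\fl{mQ}\geq m^v\vol_{\R^v}(Q)\ \text{ for all $m\geq1$},\qquad
\limsup_{m\to\infty}\frac{\#(mQ\cap\Z^v)}{m^v}\leq\vol_{\R^v}(Q).
$$
\end{lemma}

\begin{proof}
Consider the disjoint cubes $\frac1m(u+[0,1)^v)$, $u\in\Z^v$. Those with $u\in\fl{mQ}$ cover $Q$. Those with $u\in mQ$ lie within distance $\sqrt v/m$ of $Q$.
\end{proof}

\subsection{Vanishing theorem}\hfill

We need only the ample case of Kawamata--Viehweg vanishing. In this case real coefficients reduce to rational ones by a small perturbation.

\begin{theorem}[{\cite[Theorem 9.1.18]{La}}]\label{thm-kv}
Let $S$ be a smooth complex projective variety, $M$ a $\Z$-divisor on $S$, and $\Theta$ a divisor with simple normal crossing support and coefficients in $[0,1)$. If $M-\Theta$ is ample, then $H^i(S,K_S+M)=0$ for $i>0$.
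\end{theorem}

\section{Okounkov bodies and adjoint linear systems}\label{sec-main}

\subsection{Sections with prescribed valuation}\label{sub-round}\hfill

Fix a very ample divisor $H$ such that, for each $i$, some $H_i\in|H|$ has local equation $z_i$ at $x$. It suffices that $|H-Z_i|$ be base point free, where $Z_i$ is the component of $\divisor z_i$ through $x$. Note that $\nu(H_i)=e_i$.

\begin{theorem}\label{thm-round}
Let $D$ be a pseudoeffective divisor and $L$ a $\Z$-divisor with $L-D$ ample. For every $a\in\oklim(D)$, there is $G\in|K_X+L+(n+1)H|$ with $\nu(G)=\fl a$.
\end{theorem}

\begin{proof}
\emph{Step 1: a resolution.}
The vector $\fl a+\one-a$ lies in the open set
$$
\Omega:=\{t\in\R^n\mid t_i>0\text{ for all }i,\ \textstyle\sum t_i<n+1\}.
$$
Take $\eps>0$ with $L-D-\eps H$ ample. As $a\in\Delta(D+\eps H)$, there is $B\in|D+\eps H|_\R$ with $\fl a+\one-\nu(B)\in\Omega$. Let $\pi:X'\to X$ be a composition of blow-ups along smooth centers such that the union $\Sigma$ of the exceptional locus and $\Supp\pi^*(B+\sum H_i)$ is a simple normal crossing divisor.

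The valuation $\nu$ has residue field $\C$, so its center on $X'$ is a closed point $y$ over $x$. Define $\nu$ on divisors of $X'$ through local equations at $y$; then $\nu\circ\pi^*=\nu$. Let $E_1,\dots,E_r$ be the components of $\Sigma$ through $y$, with local equations $w_1,\dots,w_r$, and let $E:=\sum E_j$. Each $z_i$ is a unit at $y$ times a monomial $\prod_j w_j^{c_{ij}}$, so $e_i=\sum_j c_{ij}\nu(E_j)$. Since $r\leq n$, it follows that $r=n$, that the $\nu(E_j)$ form a basis of $\Z^n$, and that $\det(c_{ij})=\pm1$. Logarithmic differentiation gives
$$
\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_n}{z_n}=u\,\frac{dw_1}{w_1}\wedge\dots\wedge\frac{dw_n}{w_n}
$$
with $u$ regular at $y$ and $u(y)=\det(c_{ij})\neq0$. Thus $K_{X'/X}+E=\pi^*\sum H_i$ near $y$, and
\begin{equation}\label{eq-jac}
\nu(K_{X'/X}+E)=\one.
\end{equation}

\emph{Step 2: a boundary.}
There are arbitrarily small effective exceptional divisors $F$ with $\pi^*(L-B)-F$ ample. Choose one so small that $t:=\fl a+\one-\nu(B)-\nu(F)\in\Omega$. Put
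$$
B':=\pi^*\Big(B+\sum t_iH_i\Big)+F,\qquad M:=\pi^*(L+(n+1)H)-\fl{B'}.
$$
Then $B'$ is effective and supported on $\Sigma$, and $\nu(B')=\fl a+\one$. This vector is integral and the $\nu(E_j)$ form a basis of $\Z^n$, so each $E_j$ has an integer coefficient in $B'$. In other words, $y\notin\Supp\{B'\}$. Moreover,
$$
M-\{B'\}\sim_\R\big(\pi^*(L-B)-F\big)+\Big(n+1-\sum t_i\Big)\pi^*H\quad\text{is ample}.
$$

\emph{Step 3: lifting from $y$.}
Let $N:=K_{X'}+E+M$, $S_0:=X'$ and $S_j:=E_1\cap\dots\cap E_j$. Each $S_j$ is smooth, possibly disconnected. For $1\leq j\leq n$, write $E_{>j}:=\sum_{k>j}E_k$. By adjunction,
$$
N|_{S_{j-1}}-S_j\sim K_{S_{j-1}}+(M+E_{>j})|_{S_{j-1}}.
$$
This divisor has $H^1=0$, by Theorem \ref{thm-kv} with $\Theta=(\{B'\}+(1-\delta)E_{>j})|_{S_{j-1}}$ for small $\delta>0$. Hence all the maps $H^0(S_{j-1},N)\to H^0(S_j,N)$ are onto. As $S_n$ is a finite set containing $y$, some $G'\in|N|$ avoids $y$.

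The divisor $G'+\fl{B'}-E-K_{X'/X}$ is linearly equivalent to $\pi^*(K_X+L+(n+1)H)$. It therefore equals $\pi^*G$, where
$$
G:=\pi_*(G'+\fl{B'}-E)\sim K_X+L+(n+1)H.
$$
If $E_j$ is not exceptional, then its coefficient in $B'$ is a positive integer, because all $t_i>0$. So $G$ is effective. Finally, \eqref{eq-jac} gives $\nu(G)=\nu(B')-\one=\fl a$.
\end{proof}

By \eqref{eq-count}, the theorem shows that $\fl{\oklim(D)}$ is finite. This recovers the standard fact that all the sets $\Delta(D)$ and $\oklim(D)$ are compact. For pseudoeffective $D$, the set $\oklim(D)$ is then a nested intersection of nonempty compact sets, so it is nonempty.

\subsection{Valuative Okounkov body}\label{sub-val}\hfill

The following statement makes the generality assumption of Theorem \ref{A} precise.

\begin{theorem}\label{thm-val}
Let $D$ be a divisor with $\kappa:=\kappa(D)\geq0$, and $U$ a Nakayama subvariety of $D$. There is a dense Zariski open set $U^\circ\subseteq U$ such that, for every admissible flag with $Y_{n-\kappa}=U$ and $x\in U^\circ$, the body $\Delta(D)$ lies in $\Lambda_\kappa$, has dimension $\kappa$, and has volume $\vol_{X|U}(D)/\kappa!$.
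\end{theorem}

\begin{proof}
Write $R_m:=R_m(D)$, and first take any admissible flag containing $U$. If $D'=D+\frac1m\divisor f$ with $f\in R_m$, then for $k\gg0$ the divisor $\fl{kmD'}\in|\fl{kmD}|$ has the same support as $D'$. So $U\not\subseteq\Supp D'$, and Lemma \ref{lem-dense} gives $\Delta(D)\subseteq\Lambda_\kappa$. Let $p$ be the projection to the last $\kappa$ coordinates, and put
$$
\Gamma_m:=p(\nu(R_m))\subseteq\Z^\kappa,\qquad Q:=p\big(\Delta(D)-\nu(D)\big).
$$
Then $\Gamma_m+\Gamma_{m'}\subseteq\Gamma_{m+m'}$, and $Q$ is the closure of $\bigcup\frac1m\Gamma_m$. Since $p$ is injective on $\nu(R_m)$, we have $\#\Gamma_m=h^0(X,\fl{mD})=h^0(X|U,\fl{mD})$. It suffices to show that, for general $x$,
\begin{equation}\label{eq-semigroup}
\limsup_{m\to\infty}\#\Gamma_m/m^\kappa=\vol_{\R^\kappa}(Q),
\end{equation}
since the left side is positive by the definition of $\kappa$. The inequality $\leq$ is Lemma \ref{lem-lattice}.

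\emph{Choice of $U^\circ$.} The quotients $f/g$ with $f,g\in R_m$ for some $m$, together with $0$, form a field $K$. Every element of $K^*$ is a unit at the generic point of $U$, so $K$ embeds in $\C(U)$. The group $\nu(K^*)$ has rank at least $\kappa$, as otherwise $\#\Gamma_m=O(m^{\kappa-1})$. Thus there are $g_1,\dots,g_\kappa\in K^*$ with linearly independent valuations, and these are algebraically independent. The map $\varphi=(g_1,\dots,g_\kappa):U\dashrightarrow\C^\kappa$ is therefore dominant. Let $U^\circ$ be the dense open subset of $U$ where the $g_i$ are regular as functions on $X$ and $\varphi$ is \'etale.

Now let $Y_\bullet$ be any admissible flag containing $U$ with $x\in U^\circ$, and let $i>n-\kappa$. As $\varphi$ is \'etale at the generic point of $Y_i$, the ideal of $Y_i$ in $U$ is generated there by polynomials in $g_1,\dots,g_\kappa$. One of them restricts to a function on $Y_{i-1}$ with a simple zero along $Y_i$, so its valuation lies in $e_i+\sum_{k>i}\Z e_k$. Hence $p(\nu(K^*))=\Z^\kappa$. Taking common denominators, we see that every finite subset of $\Z^\kappa$ has a translate contained in some $\Gamma_{m}$.

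\emph{The inequality $\geq$ in \eqref{eq-semigroup}.} We follow Khovanskii (\cite{Kh}). Let $\Gamma_q=\{u_1,\dots,u_r\}$ be nonempty, with convex hull $P_q$. Let $T$ be the set of $w\in\Z^\kappa$ with $\|w\|_\infty\leq1+\sum\|u_i\|_\infty$, and choose $c$ and $m_0$ with $c+T\subseteq\Gamma_{m_0}$. For an integer $j\geq 1$, any $a\in jP_q$ is $\sum\lambda_iu_i$ with $\lambda_i\geq0$ and $\sum\lambda_i=j$. Round each $\lambda_i$ up or down to an integer $n_i$ so that $\sum n_i=j$. Then $\sum n_iu_i\in\Gamma_{jq}$ and $\fl a-\sum n_iu_i\in T$. Thus
$$
c+\fl{jP_q}\subseteq\Gamma_{jq+m_0}.
$$
By Lemma \ref{lem-lattice}, the left side of \eqref{eq-semigroup} is at least $\vol_{\R^\kappa}(\frac1qP_q)$. Along $q=k!$, the polytopes $\frac1qP_q$ increase to a dense convex subset of $Q$, so their volumes tend to $\vol_{\R^\kappa}(Q)$.
\end{proof}

\subsection{Limiting Okounkov body}\label{sub-lim}\hfill

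We first treat arbitrary flags.

\begin{theorem}\label{thm-lim}
Let $D$ be a pseudoeffective divisor and $Y_\bullet$ any admissible flag.
\begin{enumerate}
\item $\dim\oklim(D)\leq\ks(D)$.
\item For $0\leq v\leq n$ and $V=Y_{n-v}$, we have $\vol_{\R^v}(\oklim(D)\cap\Lambda_v)=\frac1{v!}\vol^+_{X|V}(D)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The classes of the divisors $\{mD\}$ are bounded. So if $A_0$ is a sufficiently ample $\Z$-divisor, then $\fl{mD}+A_0-K_X-(n+1)H-mD$ is ample for all $m\geq1$. Theorem \ref{thm-round}, applied to $mD$, gives
$$
\fl{m\oklim(D)}\subseteq\nu\big(|\fl{mD}+A_0|\big).
$$
Let $l:=\dim\oklim(D)$. The projection of $\oklim(D)$ to some $l$ of the coordinates has volume $c>0$. By \eqref{eq-count} and Lemma \ref{lem-lattice}, $h^0(X,\fl{mD}+A_0)\geq cm^l$. Thus $l\leq\ks(D)$.

(2) Let $A$ be ample, $\eps>0$ and $D_\eps:=D+\eps A$. For $m\gg0$, both $\fl{mD_\eps}-K_X-(n+1)H-mD$ and $mD_{2\eps}-\fl{mD_\eps}$ are ample, since each differs from $m\eps A$ by a bounded class. Theorem \ref{thm-round} and \eqref{eq-mono} give
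\begin{equation}\label{eq-sandwich}
\fl{m\oklim(D)}\ \subseteq\ \nu\big(|\fl{mD_\eps}|\big)\ \subseteq\ m\Delta(D_{2\eps})\cap\Z^n.
\end{equation}
Intersect with $\Lambda_v$, which is preserved by rounding down. By \eqref{eq-count} and Lemma \ref{lem-lattice},
$$
\vol_{\R^v}(\oklim(D)\cap\Lambda_v)\leq\frac1{v!}\vol_{X|V}(D_\eps)\leq\vol_{\R^v}(\Delta(D_{2\eps})\cap\Lambda_v).
$$
As $\eps\to0$, the compact sets on the right decrease to the set on the left.
\end{proof}

\begin{corollary}\label{cor-lim}
Let $D$ be a pseudoeffective divisor and $v:=\ks(D)$. If $V=Y_{n-v}$ is a positive volume subvariety of $D$, then $\oklim(D)$ lies in $\Lambda_v$, has dimension $v$, and has volume $\vol^+_{X|V}(D)/v!$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm-lim} (2), the slice $\oklim(D)\cap\Lambda_v$ has volume $\vol^+_{X|V}(D)/v!>0$. So the affine span of $\oklim(D)$ contains $\Lambda_v$. By Theorem \ref{thm-lim} (1), it equals $\Lambda_v$, and the slice is the whole body.
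\end{proof}

This completes the proof of Theorem \ref{B}. We add a variant of it. Let
$$
\kr(D):=\max\{\dim W\mid\vol^+_{X|W}(D)>0\}.
$$
By Theorem \ref{thm-lim}, $\kr(D)\leq\ks(D)$. Choi--Park showed that the inequality can be strict (\cite[Theorems 1.1 and 1.2]{CP}), and then $D$ has no positive volume subvariety in the above sense. One would therefore like to have Theorem \ref{B} for $\kr$ as well. The required dimension bound is part of \cite[Theorem 1.1]{CP}, and it too follows from \eqref{eq-sandwich}.

\begin{proposition}\label{prop-res}
For every pseudoeffective divisor $D$ and every admissible flag, $\dim\oklim(D)\leq\kr(D)$. Hence the conclusions of Corollary \ref{cor-lim} also hold when $v=\kr(D)$ and $\vol^+_{X|Y_{n-v}}(D)>0$.
\end{proposition}

\begin{proof}
Let $l:=\dim\oklim(D)$. Choose a set $I$ of $l$ coordinates such that the projection $p_I(\oklim(D))$ has volume $c>0$. By \eqref{eq-sandwich}, for $m\gg0$ there are $s\geq cm^l$ functions $f_1,\dots,f_s\in R_m(D_\eps)$ with distinct values of $p_I\circ\nu$. They are linearly independent over the field $\C(z_i: i\notin I)$: since $p_I\circ\nu$ vanishes on its nonzero elements, the nonzero terms of a relation would have distinct valuations.

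Take a dense affine open set $X^\circ$, disjoint from $\Supp D\cup\Supp A$, on which $(z_i)_{i\notin I}$ defines a smooth morphism to $\C^{n-l}$. The $f_k$ are regular on $X^\circ$ and linearly independent on the geometric generic fiber, which is reduced. So $\det(f_k(x_i))\neq0$ for some points $x_1,\dots,x_s$ of that fiber, and the same then holds on a general closed fiber. A very general fiber serves for all rational $\eps>0$ and all $m\geq m(\eps)$ at once. If $W_1,\dots,W_d$ are the closures of its components, then $\dim W_i=l$ and $\sum_i\vol_{X|W_i}(D_\eps)\geq l!\,c$. Letting $\eps\to0$, we find $\vol^+_{X|W_i}(D)>0$ for some $i$. The last assertion follows as in Corollary \ref{cor-lim}.
\end{proof}

\begin{remark}
Let $D$ be pseudoeffective and $A$ ample. Apply Theorem \ref{thm-round} to $mD+A$, whose Okounkov body has volume $\vol_X(mD+A)/n!$ by \cite{LM}. For sufficiently ample $A_0$, we get
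$$
\vol_X(mD+A)\leq n!\,h^0(X,\fl{mD}+A_0)\quad\text{for all }m\geq1.
$$
In the other direction, $h^0(X,\fl{mD}+A_0)\leq\vol_X(mD+2A_0)$ by \cite[Lemma 3.3]{CP}. So sections and volumes have the same order of growth, which answers \cite[Question 3.4]{CP} affirmatively for smooth $X$.
\end{remark}

We turn to Theorem \ref{C}. Let $D$ be pseudoeffective, fix a very ample divisor $A$, and put $D^j:=D+\frac1jA$. For a prime divisor $E$, let
$$
\sigma_E^j:=\inf\{\mult_EB\mid B\in|D^j|_\R\}.
$$
If $Y_\bullet$ is a flag with $Y_1=E$, then $\sigma_E^j$ is the minimum of the first coordinate on $\Delta(D^j)$. By compactness, $\sigma^j_E$ increases with $j$ to the minimum of the first coordinate on $\oklim(D)$. We denote this limit by $\sigma_E(D)$.

\begin{theorem}\label{thm-num}
Let $D$ and $D'$ be pseudoeffective divisors. Then $D\equiv D'$ if and only if $\oklim_{Y_\bullet}(D)=\oklim_{Y_\bullet}(D')$ for all admissible flags $Y_\bullet$.
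\end{theorem}

\begin{proof}
One direction was noted after \eqref{eq-mono}. Suppose that the bodies agree. Every irreducible subvariety belongs to some admissible flag. Hence $\sigma_E(D)=\sigma_E(D')$ for all $E$, and $\vol^+_{X|C}(D)=\vol^+_{X|C}(D')$ for all curves $C$ by Theorem \ref{thm-lim} (2). By Lemma \ref{lem-curve} below, $\xi:=D-D'$ satisfies $\xi\cdot A_1\cdots A_{n-1}=0$ for all very ample $A_i$, and so for all divisors $A_i$ by linearity. If $n=1$, we are done. Otherwise $\xi\cdot A^{n-1}=\xi^2\cdot A^{n-2}=0$, and $\xi\equiv0$ by the Hodge index theorem.
\end{proof}

\begin{lemma}[{cf. \cite[Corollary 3.3]{J}, \cite[Subsection 3.3]{CHPW}}]\label{lem-curve}
Let $A_1,\dots,A_{n-1}$ be very ample, and let $C$ be the intersection of very general members of the systems $|A_i|$, with $C=X$ if $n=1$. Then
$$
D\cdot C=\vol^+_{X|C}(D)+\sum_E\sigma_E(D)\,E\cdot C.
$$
\end{lemma}

\begin{proof}
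Fix $j$ and let $N^j:=\sum_E\sigma^j_EE$. This is a finite sum, as $|D^j|_\R\neq\emptyset$. Whenever $|\fl{mD^j}|\neq\emptyset$, let $M_m$ be $\fl{mD^j}$ minus the fixed part of this system. Then $F_m:=D^j-\frac1mM_m$ is the coefficientwise minimum of the divisors $D^j+\frac1m\divisor f$ with $f\in R_m(D^j)$. Thus $F_m\geq N^j$, and $F_{k!}$ decreases to $N^j$ by Lemma \ref{lem-dense}. The base locus of $|M_m|$ has codimension at least two. So the smooth curve $C$ avoids it and is not contained in $\Supp F_m$, for all $j$ and $m$. We have
$$
h^0(X|C,\fl{mD^j})\leq M_m\cdot C+1\leq m(D^j-N^j)\cdot C+1.
$$

Now take a flag with $Y_{n-1}=C$. The system $|M_m+A|$ embeds $C$ in a projective space. By Serre vanishing there, all sections of $k(M_m+A)$ on $C$ extend to $X$ for $k\gg0$. By Riemann--Roch, the segment $\Delta(M_m+A)\cap\Lambda_1$ then has length at least $M_m\cdot C$. For $m>j$, \eqref{eq-mono} gives
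$$
\tfrac1m\Delta(M_m+A)+\nu(F_m)\subseteq\Delta(D^j+\tfrac1mA)\subseteq\Delta(D+\tfrac2jA),
$$
and $\nu(F_m)\in\Lambda_1$. Letting $m=k!\to\infty$ and combining the two estimates, we obtain
$$
\vol_{X|C}(D^j)\leq(D^j-N^j)\cdot C\leq\vol_{\R^1}\big(\Delta(D+\tfrac2jA)\cap\Lambda_1\big).
$$
As $j\to\infty$, both outer terms tend to $\vol^+_{X|C}(D)$, by Theorem \ref{thm-lim} (2). Since $E\cdot C\geq0$ for all $E$, monotone convergence gives $N^j\cdot C\to\sum_E\sigma_E(D)\,E\cdot C$.
\end{proof}

\section{Examples}\label{sec-ex}

The first example shows why the point $x$ must be general in $U$ in Theorem \ref{A}, while it is arbitrary in Theorem \ref{B}.

\begin{example}
Let $X=\mathbb P^1\times\mathbb P^1$, and let $D$ be a fiber of the first projection. Let $U$ be a smooth irreducible curve on which this projection has degree two, and take the flag $X\supseteq U\supseteq\{x\}$. Then $\kappa(D)=\ks(D)=1$, $\vol_{X|U}(D)=1$ and $\vol^+_{X|U}(D)=D\cdot U=2$. The members of $|D|_\R$ are the convex combinations of fibers. Hence $\okval_{Y_\bullet}(D)$ is $\{0\}\times[0,1]$ if the projection is unramified on $U$ at $x$, and $\{0\}\times[0,2]$ otherwise. By Theorem \ref{B}, $\oklim_{Y_\bullet}(D)=\{0\}\times[0,2]$ in both cases.
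\end{example}

The second shows that some twist is necessary in Theorem \ref{D}.

\begin{example}
Let $D$ be a non-torsion $\Z$-divisor of degree zero on a curve of positive genus. Then $\oklim_{Y_\bullet}(mD)=\{0\}$ for every $m\geq1$, although $|mD|=\emptyset$.
\end{example}

\end{document}
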